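\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cvd}{\xrightarrow{\textbf{(d)}}}

\title[GW trees in the high regime]{Local limits of super-critical
Galton-Watson trees in the high regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

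\begin{document}

\begin{abstract}
Let $\tau_n$ be a Galton-Watson tree with mean offspring $\mu>1$,
conditioned to have $a_n\gg\mu^n$ individuals in generation $n$. Abraham
and Delmas found the local limit of $\tau_n$ for bounded offspring, and
conjectured a limit whenever the offspring generating function $f$ has
radius of convergence $R_c>1$. We settle this question by a necessary and
sufficient condition. If $1<R_c<\infty$, then $\tau_n$ converges for all
such $(a_n)$ if and only if $f$ has no Ostrowski gaps. The root of the
limit has infinite degree, even when the conjectured tree is locally
finite. If $R_c=\infty$, the condition is a comparison of tails, and it
holds in the Poisson case. We also obtain local limits when $R_c=1$, for
regularly varying, log-normal and Weibull offspring distributions. The
results carry over to the tree conditioned on a large martingale limit.
A lacunary example disproves a related conjecture on the Martin boundary.
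\end{abstract}

\maketitle

\section{Introduction}

A critical or sub-critical Galton-Watson (GW) tree conditioned to be large
typically develops either an infinite spine, as in Kesten \cite{k}, or a
vertex of infinite degree, as in Jonsson and Stef\'ansson \cite{js} and
Janson \cite{j}. The second behavior is called condensation. Further limits
appear when one prescribes the size $Z_n=a_n$ of a remote generation.
Abraham, Bouaziz and Delmas \cite{abd} computed all of them for geometric
offspring distributions.

Abraham and Delmas \cite{ad} then treated every super-critical offspring
distribution with finite mean, provided $a_n$ is at most of the typical
order of $Z_n$. In the remaining \emph{high regime} they proved convergence
for bounded offspring (the Harris case). They stated a conjecture for
offspring with an exponential moment, and left the heavy-tailed case open.
As far as we know, the Harris and geometric cases are still the only ones in
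which the high regime has been solved. This paper deals with the high regime
for unbounded offspring distributions.

\subsection{The main results}

Let $p$ be an offspring distribution with \emph{unbounded support}, mean
$\mu\in(1,\infty)$ and generating function $f$, whose radius of convergence
is $R_c$. We assume throughout that $\sum_k k\log(k)p(k)<\infty$, which is
automatic under the hypotheses of our theorems. Let $\tau$ be the GW tree,
$Z_n$ the size of its $n$-th generation, $W_n=Z_n/\mu^n$ and $W=\lim W_n$.
Set
\[
\phi(\lambda)=\E[e^{\lambda W}],\qquad
\lambda_c=\sup\{\lambda;\ \phi(\lambda)<\infty\},\qquad
\lambda_*=\lambda_c/\mu .
\]
We call $(a_n)$ a \emph{high sequence} if $\P(Z_n=a_n)>0$ for all $n$ and
$a_n/\mu^n\to\infty$. We write $\tau_n$ for $\tau$ conditioned on
$\{Z_n=a_n\}$. Three kinds of limits will occur.

\begin{defi}\label{def:trees}\leavevmode
\begin{itemize}
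\item If $\phi(\lambda)<\infty$, the tree $T^{(\lambda)}$ has the law of
$\tau$ under $\phi(\lambda)^{-1}e^{\lambda W}\,d\P$. The root of
$\cs^{(\lambda)}$ has infinitely many children, which carry independent
copies of $T^{(\lambda)}$.
\item In the tree $\bt_\infty$ every vertex has infinitely many children.
\item For $q\in[0,1)$, the tree $\cc^{(q)}$ is built from normal and special
vertices, which reproduce independently. The root is special. A normal
vertex has offspring distribution $p$ and normal children. With probability
$1-q$, a special vertex has infinitely many children, all normal. With
probability $q\,kp(k)/\mu$ it has $k$ children, of which exactly one, chosen
uniformly, is special.
\end{itemize}
\end{defi}

Thus $\cc^{(q)}$ has a single vertex of infinite degree, which lies in
generation $h$ with probability $(1-q)q^h$, and $\cc^{(0)}=\cs^{(0)}$. Each
range of $R_c$ comes with its own condition on $p$.

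\begin{defi}\label{def:cond}\leavevmode
\begin{itemize}
\item Let $1<R_c<\infty$. The series $f$ \emph{has Ostrowski gaps} if there
are $\ep>0$, $\rho_0>R_c$ and arbitrarily large $N$ such that
$p(k)\le\rho_0^{-k}$ for all $k\in[N,(1+\ep)N]$.
\item Let $R_c=\infty$. Condition $(G)$ holds if for every $A>0$ there is
$m\ge 1$ such that
\[
p(k)\le\P(W_m\ge Ak)\quad\text{for all large }k.
\]
\item Let $\beta\in(2,\infty]$. Condition $(R_\beta)$ holds if
$p(k)\sim e^{-V(k)}$, where, on some half-line, $V$ is positive and
non-decreasing, $V(x)/x$ decreases to $0$, and
$\lim_{x\to\infty}(V(tx)-V(x))=\beta\log t$ for all $t>1$.
\end{itemize}
\end{defi}

For finite $\beta$, Karamata's representation shows that $(R_\beta)$ just
means that $p$ is regularly varying with index $-\beta$. Examples are given
in Section \ref{sec:ex}.

\begin{theo}\label{theo:main}
The following holds for the local convergence in distribution.
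\begin{itemize}
\item[(i)] \textbf{Exponential case:} $1<R_c<\infty$. The trees $\tau_n$
converge for every high sequence if and only if $f$ has no Ostrowski gaps.
In that case
\[
\tau_n\cvd\cs^{(\lambda_*)}.
\]
If $f$ has Ostrowski gaps, then for every $\lambda>\lambda_*$ close enough
to $\lambda_*$ there is a high sequence for which
$\tau_n\cvd\cs^{(\lambda)}$.
\item[(ii)] \textbf{Entire case:} $R_c=\infty$. The trees $\tau_n$ converge
for every high sequence if and only if $(G)$ holds. In that case
\[
\tau_n\cvd\bt_\infty .
\]
\item[(iii)] \textbf{Heavy-tailed case:} $R_c=1$. If $(R_\beta)$ holds for
some $\beta\in(2,\infty]$, then for every high sequence
\[
\tau_n\cvd\cc^{(q)}\quad\text{with}\quad q=\mu^{2-\beta}\in[0,1).
\]
\end{itemize}
\end{theo}

Together with the Harris case of \cite{ad}, parts (i) and (ii) cover every
super-critical offspring distribution with $R_c>1$. Part (iii) gives only a
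sufficient condition, and leaves out the index $\beta=2$.

\begin{rem}
The limit conjectured in \cite{ad} is $\bt_\infty$ if $R_c=\infty$, it is
$\cs^{(\lambda_*)}$ if $R_c<\infty=f(R_c)$, and it is the locally finite
tree $T^{(\lambda_c)}$ if $R_c>1$ and $f(R_c)<\infty$. In the first two
cases, Theorem \ref{theo:main} says exactly when the conjecture is true. In
the third case it is false for every $p$: with or without gaps, some high
sequence gives a limit whose root has infinite degree.
\end{rem}

For $\theta\in(0,\infty)$, let $\tau^\theta$ be the version of $\tau$
conditioned on $\{W=\theta\}$ constructed in \cite{ad}. Its convergence as
$\theta\to\infty$ is known in the Harris and geometric cases, and was
conjectured in \cite{ad} for $R_c>1$.

\begin{theo}\label{theo:cont}
In each case where Theorem \ref{theo:main} gives convergence for all high
sequences, $\tau^\theta$ converges in distribution to the same limit as
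$\theta\to\infty$. If $1<R_c<\infty$ and $f$ has Ostrowski gaps, then
$\tau^\theta$ has no limit.
\end{theo}

The closest earlier result for heavy tails is due to Wachtel, Denisov and
Korshunov \cite{wdk}. They estimate the tail $\P(W_n>x)$ uniformly in $n$.
For regularly varying tails, they show that this event is caused by one
prolific individual, whose generation has the geometric law that appears in
$\cc^{(q)}$. They also show that for a class of Weibull tails this
individual is the root. What is new in (iii) is the conditioning on an exact
value of $Z_n$ and the limit of the whole tree.

\begin{rem}
Suppose that $p$ is sub-critical, and that $f(\kappa)=\kappa$ and
$f'(\kappa)<\infty$ for some $\kappa>1$. As observed in \cite{ad}, the first
$n$ generations of $\tau_n$ have the same law under $p$ as under the
super-critical distribution $\kappa^{k-1}p(k)$. Theorem \ref{theo:main},
applied to the latter, thus also describes such trees when
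$a_n/f'(\kappa)^n\to\infty$.
\end{rem}

\subsection{Strong ratio theorem and link with the Martin boundary}

For $h\ge1$ and $k$ with $\P(Z_h=k)>0$, set
$H_n(h,k)=\P_k(Z_{n-h}=a_n)/\P(Z_n=a_n)$, where $Z_0=k$ under $\P_k$. Write
$r_h$ for the restriction to generations $0,\dots,h$. If $\bt$ is a finite
tree with $k$ vertices in generation $h$, then
\begin{align*}
\P(r_h(\tau_n)=\bt)&=H_n(h,k)\,\P(r_h(\tau)=\bt),\\
\P(r_h(\cc^{(q)})=\bt)&=k(q/\mu)^h\,\P(r_h(\tau)=\bt).
\end{align*}
The set $\{r_h=\bt\}$ is open and closed, so Theorem \ref{theo:main} has the
following consequence.

\begin{cor}\label{cor:srt}
Let $(a_n)$ be a high sequence. Then $H_n(h,k)\to0$ in the exponential case
without Ostrowski gaps, and in the entire case under $(G)$. Under
$(R_\beta)$, we have $H_n(h,k)\to k\mu^{(1-\beta)h}$.
\end{cor}

Let $\ch$ be the set of space-time harmonic functions which are limits of
$H_n$ for some sequence $(a_n)$. By \cite{ad}, the sequences with
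$a_n=O(\mu^n)$ produce a family $\ch^*=\{H^\theta,\ \theta\in[0,\infty)\}$,
where $\theta=\lim a_n/\mu^n$, and one more function $H^{0,0}$,
corresponding to $a_n=0$, if $p(0)>0$. It is conjectured there that $\ch$
contains nothing else when $p$ is unbounded and $f(R_c)=\infty$.

The limits in Corollary \ref{cor:srt} satisfy $\E[H(1,Z_1)]<1$, so they are
not harmonic. This description of $\ch$ therefore holds in all the cases of
the corollary. It is false in general: in Proposition \ref{prop:lac} the
function $k\mu^{-h}$ belongs to $\ch\setminus\ch^*$.

\subsection{Some particular offspring distributions}\label{sec:ex}

There are no Ostrowski gaps if $p(k_j)^{1/k_j}\to1/R_c$ along an increasing
sequence with $k_{j+1}/k_j\to1$. This covers the negative binomial laws, the
laws $p(k)\sim ck^sR_c^{-k}$ with $s\in\mathbb R$, and a geometric law
restricted to the squares. A geometric law restricted to the powers of $2$
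has gaps.

Condition $(G)$ holds, with $m=2$, as soon as $p(k)^{1/k}$ eventually
decreases to $0$. Indeed, with $j=\lceil k/2\rceil$ and
$\delta=\P(Z_1\ge2A\mu^2)>0$, we have for large $k$
\[
\P(W_2\ge Ak)\ge p(j)\delta^j\ge p(k)^{2/3}\delta^k\ge p(k).
\]
In particular $\tau_n\cvd\bt_\infty$ for Poisson offspring.

Condition $(R_\infty)$ holds if $p(k)\sim ce^{-V(k)}$ with $V(x)=(\log x)^2$,
with $V(x)=x^s$ for any $s\in(0,1)$, or with $V(x)=x/\log x$.

\subsection{Organization of the paper}

Section \ref{sec:not} sets the notation and states uniform local estimates
for large forests. Section \ref{sec:root} gives a criterion for condensation
at the root. Theorem \ref{theo:main} is proved in Section \ref{sec:cv} and
Theorem \ref{theo:cont} in Section \ref{sec:cont}. The lacunary example is
in Section \ref{sec:lac}. The technical proofs come last: the local
estimates in Section \ref{sec:anc}, the entire case in Section
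\ref{sec:entire} and the heavy-tailed case in Section \ref{sec:heavy}.
Unlike \cite{ad}, we never compute an equivalent of $\P(Z_n=a_n)$ along a
general high sequence.

\section{Notations}\label{sec:not}

We write $c$ and $C$ for positive constants that may change from line to
line, and $\E[X;B]$ for $\E[X\ind_B]$.

\subsection{Trees and local convergence}

Trees are subsets of $\cu=\bigcup_{n\ge0}(\N^*)^n$ in Neveu's formalism, with
root $\partial$. The degree $k_u(\bt)\in\N\cup\{\infty\}$ is the number of
children of $u$, and $k_u(\bt)=-1$ if $u\notin\bt$. Local convergence is the
convergence of $k_u$ for every $u\in\cu$. It makes the set of trees a
compact metrizable space.

If $\P(Z_n=a)>0$, we denote by $\tau_{n,a}$ the tree $\tau$ conditioned on
$\{Z_n=a\}$. A limit \emph{in the high regime} is a limit over such pairs
$(n,a)$ as $n\to\infty$ and $a/\mu^n\to\infty$.

\subsection{Galton-Watson processes}

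Under $\P_k$ we consider a forest of $k$ independent GW trees, and
$W_n=Z_n/\mu^n$ refers to the whole forest. Let $\fc<1$ be the extinction
probability and $f_n$ the $n$-th iterate of $f$. Let $L_0$ be the span of $p$
and $r_0$ the common residue modulo $L_0$ of the points of its support. All
congruences are modulo $L_0$. Under $\P_k$ we have $Z_n\equiv kr_0^n$, and
the law of $Z_n$ has span $L_0$ for $n\ge1$. We use three known facts.

First, $W_n\to W$ a.s.\ and in $L^1$, by the Kesten-Stigum theorem, see
\cite{an}.

Second, see Dubuc and Seneta \cite{ds}, $\P(W=0)=\fc$ and $W$ has a positive
continuous density $w$ on $(0,\infty)$. Moreover
$\mu^n\P(Z_n=a_n)\to L_0w(\theta)$ if $a_n\equiv r_0^n$ and
$a_n/\mu^n\to\theta\in(0,\infty)$. Hence, for every $A>1$, there is $c>0$
such that for large $n$
\begin{equation}\label{eq:DS}
a\,\P(Z_n=a)\ge c\quad\text{if } a\equiv r_0^n\text{ and }\mu^n\le a\le A\mu^n .
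\end{equation}

Third, see \cite[Section 4]{ad} and the references there, $\lambda_c>0$ if
and only if $R_c>1$. As $\phi(\mu\lambda)=f(\phi(\lambda))$, we get
$\lambda_c=\infty$ if $R_c=\infty$, while $\lambda_c<\infty$ and
$\phi(\lambda_*)=R_c$ if $1<R_c<\infty$.

\subsection{Exponential tilting}

Set $\phi_n(\lambda)=\E[e^{\lambda W_n}]$, $\Lambda_n=\log\phi_n$ and
$\Lambda=\log\phi$. By Jensen's inequality $\phi_n$ increases to $\phi$. On
compact subsets of $(-\infty,\lambda_c)$, all derivatives converge
uniformly. Define
\[
d\P_k^{n,\lambda}=\phi_n(\lambda)^{-k}e^{\lambda W_n}\,d\P_k
\qquad\text{and}\qquad
g_k^{n,\lambda}(a)=a\,\P_k^{n,\lambda}(Z_n=a).
\]
The tilt does not change the conditional law given $Z_n$. Under
$\P_k^{n,\lambda}$ the $k$ trees are independent. Given the generations up
to $h\le n$, the forest above generation $h$ has law
$\P_{Z_h}^{n-h,\lambda\mu^{-h}}$. The next lemma is proved in Section
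\ref{sec:anc}.

\begin{lem}\label{lem:llt}
Let $\lambda_1=0$ or $\lambda_1\in(0,\lambda_c)$. There are constants $c$,
$C$, $k_0$ and $\eta\in(0,1)$ such that the following holds for all
$n,k\ge1$, $a\in\N$ and $\lambda\in[0,\lambda_1]$, with
$\Delta=a\mu^{-n}-k\Lambda_n'(\lambda)$.
\begin{itemize}
\item[(i)] $g_k^{n,\lambda}(a)\le C\sqrt k$.
\item[(ii)] If $\lambda_c>0$, then
$g_k^{n,\lambda}(a)\le C\sqrt k\,\exp(-c\min(\Delta^2/k,|\Delta|))$.
\item[(iii)] If $\lambda_c>0$, $k\ge k_0$, $|\Delta|\le\eta k$ and
$a\equiv kr_0^n$, then $g_k^{n,\lambda}(a)\ge c\sqrt k\,\exp(-C\Delta^2/k)$.
\end{itemize}
\end{lem}

\section{Condensation at the root}\label{sec:root}

The following criterion adapts the classical Gibbs conditioning principle,
see for instance \cite{cs}.

\begin{lem}\label{lem:root}
Let $\lambda=0$ or $\lambda\in(0,\lambda_c)$. Consider a sequence of pairs
$(n,a)$ with $n\to\infty$, $a\ge1$ and $\P(Z_{n+1}=a)>0$. Assume that, under
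$\P(\cdot\,|\,Z_{n+1}=a)$, we have $Z_1\to\infty$ in probability and, for
every $\delta>0$, $g_{Z_1}^{n,\lambda}(a)\ge e^{-\delta Z_1}$ with
probability tending to $1$. Then $\tau_{n+1,a}\cvd\cs^{(\lambda)}$.
\end{lem}

\begin{proof}
Given $Z_1=k$, the subtrees of the root of $\tau_{n+1,a}$ form a forest with
law $\P_k^{n,\lambda}(\cdot\,|\,Z_n=a)$. Fix $h\geq 1$, $\ep>0$ and a finite
tree $\bt$ with $z$ vertices in generation $h$. Let $N_\bt$ be the number of
trees in the forest whose restriction $r_h$ equals $\bt$. Under
$\P_k^{n,\lambda}$ it is binomial, with success probability
\[
\P(r_h(\tau)=\bt)\,\frac{\phi_{n-h}(\lambda\mu^{-h})^z}{\phi_n(\lambda)}
\xrightarrow[n\to\infty]{}\ q_\bt:=\P(r_h(T^{(\lambda)})=\bt).
\]
By Hoeffding's inequality, $B=\{|N_\bt/k-q_\bt|>\ep\}$ has probability at
most $2e^{-\ep^2k}$ for large $n$. We also have
$\E_k^{n,\lambda}[Z_h]\le k\,\E[Z_he^{\lambda W}]\le Ck$. The Markov property
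at generation $h$, Lemma \ref{lem:llt}(i) and the Cauchy-Schwarz inequality
give
\[
a\,\P_k^{n,\lambda}(B,\,Z_n=a)\le C\,\E_k^{n,\lambda}[\sqrt{Z_h};B]
\le C\sqrt k\,e^{-\ep^2k/2}.
\]
Divide by $g_k^{n,\lambda}(a)$ and use the assumption with $\delta=\ep^2/4$.
We get that $N_\bt/Z_1\to q_\bt$ in probability under
$\P(\cdot\,|\,Z_{n+1}=a)$. The subtrees are exchangeable given $Z_1$. So the
probability that the first $j$ of them have restrictions $\bt_1,\dots,\bt_j$
is $\E[\prod_i(N_{\bt_i}/Z_1)\,|\,Z_{n+1}=a]+o(1)$, which tends to
$\prod_iq_{\bt_i}$.
\end{proof}

\section{Convergence of conditioned GW trees in the high regime}\label{sec:cv}

\subsection{The exponential case: $1<R_c<\infty$}\label{sec:exp}

Both directions of Theorem \ref{theo:main}(i) follow from one lemma.

\begin{lem}\label{lem:exp}
For every $\ep\in(0,1)$ there is $\lambda_\ep\in(\lambda_*,\lambda_c)$ with
the following property. Let $\lambda\in[\lambda_*,\lambda_\ep)$ and
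$\rho=\phi(\lambda)$. Consider a sequence of pairs $(n,a)$ with
$n\to\infty$, $a\equiv r_0^{n+1}$ and
$\ell:=a/(\mu^n\Lambda'(\lambda))\to\infty$. Assume that there are integers
$k^*\sim\ell$ such that
\begin{equation}\label{eq:record}
p(k^*)\rho^{k^*}\ge e^{-o(\ell)}M_\ell,\quad\text{where}\quad
M_\ell=1\vee\max_{k\le(1+\ep)\ell}p(k)\rho^k .
\end{equation}
Then $\P(Z_{n+1}=a)>0$ eventually, and $\tau_{n+1,a}\cvd\cs^{(\lambda)}$.
\end{lem}

\begin{proof}
Fix $\lambda_1\in(\lambda_*,\lambda_c)$, let $\lambda\in[\lambda_*,\lambda_1]$
and write $g_k=g_k^{n,\lambda}(a)$. In Lemma \ref{lem:llt} we have
$\Delta=(\ell-k)\Lambda'(\lambda)+k\,o(1)$ as $n\to\infty$, and
$\Lambda'(\lambda)\ge1$. If $|k-\ell|\ge\ep\ell$, then
$|k-\ell|\ge\ep(k+\ell)/3$, so that $|\Delta|\ge\ep(k+\ell)/4$ for large $n$.
By Lemma \ref{lem:llt}(ii) there is $c_\ep>0$, independent of $\lambda$, such
that for large $n$
\begin{equation}\label{eq:far}
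g_k\le Ce^{-c_\ep(k+\ell)}\quad\text{if }|k-\ell|\ge\ep\ell .
\end{equation}
Choose $\lambda_\ep\in(\lambda_*,\lambda_1]$ with
$\phi(\lambda_\ep)\le R_ce^{c_\ep}$, and let $\lambda<\lambda_\ep$.

Up to a factor that does not depend on $k$, $\P(Z_1=k,Z_{n+1}=a)$ equals
$\omega_k=p(k)\phi_n(\lambda)^kg_k$. Since $p(k^*)>0$, we have
$a\equiv k^*r_0^n$. Lemma \ref{lem:llt}(iii) gives $g_{k^*}\ge e^{-o(\ell)}$.
As $\phi_n(\lambda)\uparrow\rho$, we get
$\omega_{k^*}\ge e^{-o(\ell)}M_\ell$. On the other hand, by \eqref{eq:far},
\[
\sum_{|k-\ell|\ge\ep\ell}\omega_k\le Ce^{-c_\ep\ell}f(\rho e^{-c_\ep}),
\]
where $f(\rho e^{-c_\ep})<\infty$. For $\delta>0$ we also have
\[
\sum_{|k-\ell|<\ep\ell}\omega_k\ind_{\{g_k<e^{-\delta k}\}}
\le2\ell M_\ell\,e^{-\delta(1-\ep)\ell}.
\]
Both sums are $o(\omega_{k^*})$, so Lemma \ref{lem:root} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(i)]
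Assume that $f$ has no Ostrowski gaps, and take $\lambda=\lambda_*$, so that
$\rho=R_c$. For all $\ep>0$ and $\rho_0>R_c$, every interval
$[\ell,(1+\ep)\ell]$ with $\ell$ large contains some $k$ with
$p(k)>\rho_0^{-k}$. A diagonal argument gives $k^*\sim\ell$ with
$p(k^*)R_c^{k^*}\ge e^{-o(\ell)}$. The Cauchy-Hadamard formula gives
$M_\ell=e^{o(\ell)}$. So \eqref{eq:record} holds, and
$\tau_{n,a}\cvd\cs^{(\lambda_*)}$ in the high regime.

Assume now that $f$ has gaps. There are $\ep\in(0,1)$, $\rho_0>R_c$ and
$N_j\to\infty$ such that $p(k)\le\rho_0^{-k}$ on $[N_j,(1+2\ep)N_j]$. Take any
$\lambda\in(\lambda_*,\lambda_\ep)$ with $\rho=\phi(\lambda)<\rho_0$. Let
$k_j^*$ maximize $p(k)\rho^k$ over $k\le(1+2\ep)N_j$. Since $\rho>R_c$, the
maximum tends to infinity. Hence $k_j^*\to\infty$, and $k_j^*<N_j$ for large
$j$. So \eqref{eq:record} holds whenever $\ell\sim k_j^*$. By Lemma
\ref{lem:exp},
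\begin{equation}\label{eq:gap}
\tau_{n_j,a_j}\cvd\cs^{(\lambda)}\quad\text{if}\quad n_j\to\infty,\quad
a_j\equiv r_0^{n_j}\quad\text{and}\quad
a_j\mu^{-n_j}\sim k_j^*\Lambda'(\lambda)/\mu .
\end{equation}
Taking $n_j=j$, and changing finitely many terms if needed, gives a high
sequence with limit $\cs^{(\lambda)}$. Distinct values of $\lambda$ give
distinct laws. Alternating between two such sequences gives a high sequence
along which $\tau_n$ does not converge.
\end{proof}

\subsection{The entire case: $R_c=\infty$}

Let $Z_n^v$ be the number of descendants of the vertex $v$ in generation $n$.
The next two lemmas are proved in Section \ref{sec:entire}. The first says
that most of generation $n$ comes from unusually large subtrees. The second
says that a large total becomes much more likely when a few more ancestors
can contribute to it.

\begin{lem}\label{lem:mass}
Assume $(G)$. For all $h\ge1$ and $A>0$, in the high regime,
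\[
\frac1a\,\E\Big[\sum_{|v|=h}Z_n^v\,\ind_{\{Z_n^v\ge A\mu^{n-h}\}}\,\Big|\,Z_n=a\Big]\to1 .
\]
\end{lem}

\begin{lem}\label{lem:add}
Assume $(G)$. Let $d$ be a positive multiple of $L_0$, and let $Z'$ be a GW
process with $Z_0'=d$, independent of $\tau$. For every $M>0$ there are
$m\ge1$ and $A>0$ such that, for all $n\ge1$ and $b\ge A\mu^n$,
\[
\E[Z_n;\,Z_n+Z'_{n+m}=b]\ge M\,b\,\P(Z_n=b).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{theo:main}(ii)]
\emph{Sufficiency.} Fix $u\in\cu$ and $j$ with $p(j)>0$, and choose $d\ge1$
with $p(j+d)>0$. Then $L_0$ divides $d$. Given $M$, take $m$ and $A$ from
Lemma \ref{lem:add}, and set $h=|u|+1$ and $n'=n-h-m$.

For a vertex $v$ of generation $h+m$, condition on $r_{h+m}(\tau)$ and on the
subtrees of the other vertices of that generation. Apply Lemma
\ref{lem:add} to the subtree of $v$, with $n'$ generations and
$b=a-(Z_n-Z_n^v)$. Summing over $v$, we get
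\begin{align*}
\E\Big[\sum_{|v|=h+m}Z_n^v\ind_{\{Z_n^v\ge A\mu^{n'}\}};\,k_u=j,\,Z_n=a\Big]
&\le\frac1M\,\E[Z_n;\,k_u=j,\,Z_n+Z'_{n-h}=a]\\
&\le\frac aM\,\frac{p(j)}{p(j+d)}\,\P(k_u=j+d,\,Z_n=a).
\end{align*}
For the second line we regard the $d$ ancestors of $Z'$ as additional
children of $u$. By Lemma \ref{lem:mass}, the upper limit of
$\P(k_u=j\,|\,Z_n=a)$ in the high regime is at most $p(j)/(Mp(j+d))$. It is
therefore $0$. By induction on $|u|$, $k_u(\tau_{n,a})\to\infty$ in
probability for every $u$. That is, $\tau_{n,a}\cvd\bt_\infty$.

\medskip\noindent
\emph{Some high sequence always gives $\bt_\infty$.} Under $\P_1^{n,n}$, the
offspring distribution in generation $h<n$ is proportional to $p(k)\zeta^k$,
where $\zeta=\phi_{n-h-1}(n\mu^{-h-1})\ge\exp(n\mu^{-h-1})$. As $p$ is
unbounded, $\tau\to\bt_\infty$ in probability under $\P_1^{n,n}$. Also
$\P_1^{n,n}(W_n\le x)\le e^{nx}/\phi_1(n)\to0$ for every $x$. So, for a metric
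$\mathrm{dist}$ on the set of trees,
\[
\E_1^{n,n}\big[\mathrm{dist}(\tau,\bt_\infty)+(1+W_n)^{-1}\big]\to0 .
\]
Choose $a_n$ such that the conditional expectation given $Z_n=a_n$ does not
exceed this expectation. Then $(a_n)$ is a high sequence and
$\tau_n\cvd\bt_\infty$.

\medskip\noindent
\emph{Necessity.} Suppose that $(G)$ fails for some $A$. It suffices to find
a high sequence for which $\bt_\infty$ is not a limit point, and to alternate
it with the previous one. Since $W$ and all the $W_i$, $i\ge1$, are
unbounded, $\delta=\inf_{i\ge1}\P(W_i\ge2A\mu)$ is positive. Fix $\lambda>0$
and then an integer $J$ such that
\[
\delta e^{\lambda A/2}\ge1\qquad\text{and}\qquad
2/J+\E[e^{\lambda W/\mu};\,Z_1\ge J]\le1/2 .
\]

Let $n\ge2$ and $F(x)=\P(W_n\ge x)$. There is $k\ge n$ with $F(Ak)<p(k)$.
Considering a root with $k$ children, we see that $F(2Ak)\ge p(k)\delta^k$.
Hence $F(x)e^{\lambda x}<F(2Ak)e^{2\lambda Ak}$ for $x\in[Ak,3Ak/2]$. The
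function $F(x)e^{\lambda x}$ is upper semi-continuous and vanishes at
infinity. So it reaches its maximum over $[Ak,\infty)$ at some
$x^*\ge3Ak/2$, and
\begin{equation}\label{eq:flat}
F(x)\le F(x^*)e^{\lambda(x^*-x)}\quad\text{for all }x\ge2x^*/3 .
\end{equation}

Build $\tau$ from its root degree and an independent sequence
$\tau^1,\tau^2,\dots$ of GW trees. Let $X=\mu^{-n}Z_{n-1}(\tau^1)$ and
$Y=\mu^{-n}\sum_{i=2}^{k_\partial}Z_{n-1}(\tau^i)$. Then $Y\le W_n$, the
variable $Y$ is independent of $\tau^1$, and $W_n=X+Y$ if $k_\partial\ge1$.
By exchangeability, given $k_\partial\geq 1$ and $W_n$, the event
$\{X>W_n/3\}$ has probability at most $2/k_\partial$. If $X\le W_n/3$ and
$W_n\ge x^*$, then $Y\ge\max(2x^*/3,x^*-X)$. By \eqref{eq:flat}, this last
event has probability at most $F(x^*)e^{\lambda X}$ given $\tau^1$. With
Jensen's inequality, we obtain
\[
\P(k_\partial\ge J,\,k_1\ge J\,|\,W_n\ge x^*)
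\le2/J+\E[e^{\lambda W_{n-1}/\mu};\,Z_1\ge J]\le1/2 .
\]
So $\P(k_\partial\ge J,\,k_1\ge J\,|\,Z_n=a_n)\le1/2$ for some
$a_n\ge x^*\mu^n\ge An\mu^n$. This is the required sequence.
\end{proof}

\subsection{The heavy-tailed case: $R_c=1$}

The next two lemmas are proved in Section \ref{sec:heavy}.

\begin{lem}\label{lem:early}
Assume $(R_\beta)$ and write $x=a/\mu^n$. In the high regime, we have
$a\P(Z_n=a)\ge e^{-o(x)}$. Moreover, with upper limits taken in the high
regime:
\begin{itemize}
\item[(i)] if $\beta=\infty$, then $\limsup\P(W_1\le\ep x\,|\,Z_n=a)=0$ for
some $\ep>0$;
\item[(ii)] if $\beta<\infty$, then
$\ep_m:=\limsup\P(W_m\le x/4\,|\,Z_n=a)$ tends to $0$ as $m\to\infty$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:fixed}
Assume $(R_\beta)$ with $\beta<\infty$, and let $q=\mu^{2-\beta}$. For fixed
$m\ge1$, as $z\to\infty$, $\tau_{m,z}$ converges in distribution to
$\cc^{(q)}$ conditioned to have its vertex of infinite degree in a generation
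less than $m$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{theo:main}(iii)]
Let $\beta=\infty$. Given $Z_n=a$, we have $Z_1\ge\ep x$ with probability
tending to $1$. For $\delta>0$,
\[
\P\big(Z_1\ge\ep x,\ g_{Z_1}^{n-1,0}(a)<e^{-\delta Z_1}\,\big|\,Z_n=a\big)
\le\frac{e^{-\delta\ep x}}{a\P(Z_n=a)}\to0 .
\]
Lemma \ref{lem:root} gives $\tau_{n,a}\cvd\cs^{(0)}=\cc^{(0)}$.

Let $\beta<\infty$, and let $\Phi$ be a continuous function of $r_h(\bt)$ with
values in $[0,1]$. Let $h\le m\le n$. Given $Z_m=z$ and $Z_n=a$, the tree
$r_m(\tau)$ is distributed as $r_m(\tau_{m,z})$. The conditioning event in
Lemma \ref{lem:fixed} has probability $1-q^m$. So, in the high regime,
\[
\limsup\big|\E[\Phi(\tau_{n,a})]-\E[\Phi(\cc^{(q)})]\big|\le\ep_m+q^m .
\]
We conclude by letting $m\to\infty$.
\end{proof}

\section{Continuity in law at $\theta=+\infty$}\label{sec:cont}

We use the moderate regime of the main theorem of \cite{ad}: if
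$\P(Z_n=a_n)>0$ and $a_n/\mu^n\to\theta\in(0,\infty)$, then
$\tau_{n,a_n}\cvd\tau^\theta$.

\begin{proof}[Proof of Theorem \ref{theo:cont}]
Let $\theta_j\to\infty$. By this result and \eqref{eq:DS}, there are
$n_j\ge j$ and $a_j$ such that $|a_j\mu^{-n_j}-\theta_j|\le1$ and the laws of
$\tau_{n_j,a_j}$ and $\tau^{\theta_j}$ are at Prokhorov distance at most
$1/j$. The pairs $(n_j,a_j)$ are in the high regime, so the first assertion
follows from Section \ref{sec:cv}. If $f$ has gaps, take
$\theta_j=k_j^*\Lambda'(\lambda)/\mu$. Then \eqref{eq:gap} gives
$\tau^{\theta_j}\cvd\cs^{(\lambda)}$, and $\lambda$ can be any point of an
open interval.
\end{proof}

\section{A lacunary offspring distribution}\label{sec:lac}

Let $b_0=3$ and $b_n=b_{n-1}^{3n}$. Let $p$ have support
$\{2\}\cup\{b_n,\ n\ge0\}$, finite variance and mean $\mu<3$. One can take
$p(b_n)=c\,2^{-b_n}$, for which $R_c=2$ and $f(R_c)=\infty$, or
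$p(b_n)=c/b_n!$, for which $R_c=\infty$. The next result shows in particular
that $(G)$ can fail.

\begin{prop}\label{prop:lac}\leavevmode
\begin{itemize}
\item[(i)] For the high sequence $a_n=b_n+2^n-2$, $\tau_n$ converges to the
regular binary tree.
\item[(ii)] For $a_n=\lfloor\mu b_n\rfloor$, we have $H_n(h,k)\to k\mu^{-h}$.
This function belongs to $\ch\setminus\ch^*$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $(h,k)$ with $h,k\ge1$ or $(h,k)=(0,1)$. Let $n$ be large and $N=n-h$,
and work under $\P_k$ on $\{Z_N=a_n\}$. Call a vertex of generation less than
$N$ \emph{large} if its degree is at least $b_n$. Its degree is then $b_n$,
as $b_{n+1}>a_n$. At most $kb_{n-1}^N\le b_n^{1/3}$ vertices of generation
$N$ have no large ancestor. A large vertex of generation $N-i$ has at least
$2^{i-1}b_n$ descendants in generation $N$.

(i) Take $(h,k)=(0,1)$. As $b_n\le a_n<2b_n$, there is a large vertex in
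generation $n-1$. So $a_n\ge b_n+2(Z_{n-1}-1)$, which forces
$Z_{n-1}=2^{n-1}$.

(ii) Here $2b_n+b_n^{1/3}<a_n<3b_n-2$. So there is exactly one large vertex,
and it lies in generation $N-2$. With $Y_v=Z_N-Z_N^v$, we get
\[
\P_k(Z_N=a_n)=p(b_n)\,\E_k\Big[\sum_{|v|=N-2}p^{*b_n}(a_n-Y_v)\,
\ind_{\{Y_v\le b_n^{1/3}\}}\Big].
\]
By Gnedenko's local limit theorem,
$p^{*b_n}(a_n-y)\sim(2\pi\sigma^2b_n)^{-1/2}$ uniformly in
$0\le y\le b_n^{1/3}$, where $\sigma^2$ is the variance of $p$. The expected
number of $v$ with $Y_v>b_n^{1/3}$ is at most
$b_n^{-1/3}\E_k[Z_{N-2}Z_N]=O(3^{-n}\mu^{2n})=o(\mu^n)$. Hence
\[
\P_k(Z_{n-h}=a_n)\sim k\mu^{n-h-2}\,p(b_n)\,(2\pi\sigma^2b_n)^{-1/2},
\]
which gives the limit $k\mu^{-h}$. This function is harmonic. It is not
$H^\theta$ for $\theta>0$, since $H^\theta(1,k)=O(\sqrt k)$ by Lemma
\ref{lem:llt}(i) and \eqref{eq:DS}. It is not $H^0$, which by \cite{ad}
corresponds here to the regular binary tree.
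\end{proof}

\section{Ancillary results}\label{sec:anc}

\subsection{Proof of Lemma \ref{lem:llt}}

The Fourier bounds \eqref{eq:fourier} are variants of those in
\cite{ds,fw,ad}. We include their short proof. If $\lambda_c>0$, let
$I=[-\delta_0,\lambda_1+\delta_0]$, where $\delta_0>0$ and
$\lambda_1+\delta_0<\lambda_c$. Otherwise let $I=\{0\}$. Set
$\psi(t)=\phi_n(\lambda+it)/\phi_n(\lambda)$ and $t_j=\pi\mu^j/L_0$. We claim
that, uniformly in $n\ge1$, $\lambda\in I$ and $|t|\le t_n$,
\begin{equation}\label{eq:fourier}
|\psi(t)|\le e^{-c\min(t^2,1)},\qquad|\psi'(t)|\le C,\qquad
\int_{-t_n}^{t_n}|\psi'(s)|\,ds\le C .
\end{equation}
The second bound is clear. The function $\psi$ is continuous in
$(n,\lambda,t)$, including at $n=\infty$. Since $Z_n$ has span $L_0$ and $W$
is not lattice, compactness shows that $|\psi|$ is bounded away from $1$ on
$t_0/2\le|t|\le\min(t_j,t_n)$, for each fixed $j$. The inequality
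$1-|\psi(2t)|^2\le4(1-|\psi(t)|^2)$, valid for all characteristic functions,
then gives the first bound for $|t|\le t_0$.

Let now $t_j<|t|\le t_{j+1}$ with $j<n$, and $z=\lambda+it$. We have
$\phi_n(z)=f_j(\phi_{n-j}(z\mu^{-j}))$. Since $|t|\mu^{-j}\in(t_0,t_1]$, there
is $s<1$ such that, for $j$ larger than a constant,
\[
|\phi_{n-j}(z\mu^{-j})|\le(1-c)\,\phi(\lambda\mu^{-j})\le s .
\]
Thus $|\psi(t)|\le f_j(s)/\phi_j(\min I)$, which tends to
$\fc/\phi(\min I)<1$ as $j\to\infty$. Also
$|\psi'(t)|\le C\mu^{-j}f_j'(s)$. The series $\sum_jf_j'(s)$ converges,
because $f_{j+1}'(s)/f_j'(s)=f'(f_j(s))\to f'(\fc)<1$. This proves
\eqref{eq:fourier}.

We may assume $a\equiv kr_0^n$, since $g_k^{n,\lambda}(a)=0$ otherwise.
Fourier inversion gives
\[
g_k^{n,\lambda}(a)=\frac{L_0k}{2\pi i}\int_{-t_n}^{t_n}
\psi'(t)\,\psi(t)^{k-1}e^{-ita\mu^{-n}}\,dt .
\]
With \eqref{eq:fourier}, this proves (i) for all $\lambda\in I$.

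Let $\lambda_c>0$. Uniformly in $n\geq 1$ and $\lambda\in I$, the numbers
$\Lambda_n'(\lambda)$ and $\Lambda_n''(\lambda)$ are bounded away from $0$
and $\infty$, and $\E_1^{n,\lambda}[W_n^3]$ is bounded. Suppose $\Delta=0$.
The change of variable $t=s/\sqrt k$, Taylor's formula and
\eqref{eq:fourier} give, uniformly as $k\to\infty$,
\[
g_k^{n,\lambda}(a)\sim L_0\,\Lambda_n'(\lambda)\sqrt{k/(2\pi\Lambda_n''(\lambda))}.
\]
This is (iii) for $\Delta=0$ and $\lambda\in I$. In general, for
$\lambda\in[0,\lambda_1]$ and $|s|\le\delta_0$,
\[
g_k^{n,\lambda}(a)=g_k^{n,\lambda+s}(a)\,
\exp\Big(-s\Delta+k\big[\Lambda_n(\lambda+s)-\Lambda_n(\lambda)-s\Lambda_n'(\lambda)\big]\Big),
\]
and the bracket lies in $[0,Cs^2]$. For (ii), take $s$ with the sign of
$\Delta$ and $|s|=\min(\delta_0,|\Delta|/(2Ck))$, and use (i). For (iii), take
$s$ such that $k\Lambda_n'(\lambda+s)=a\mu^{-n}$. If $\eta$ is small, this $s$
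exists and $|s|\le C|\Delta|/k$. \qed

\subsection{A uniform renewal estimate}

The upper bound below uses Stone's decomposition of a renewal measure
\cite{st}.

\begin{lem}\label{lem:renewal}
We have $\sum_k\P_k(Z_n=a)\le C\mu^{-n}$ for all $n\ge0$ and $a\ge\mu^n$. For
every $\ep>0$, if $n$ and $x=a/\mu^n$ are large and $a\equiv r_0^n$, and if
$L_0=1$, then $\sum_{|k-x|\le\ep x}\P_k(Z_n=a)\ge c\mu^{-n}$.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. Let $Q$ be the law of $Z_n$, let $(S_k)$ be the
random walk with step law $Q$, and $U=\sum_{k\ge0}Q^{*k}$. Since
$\inf_{n\ge1}\P(W_n>1)>0$, every interval of length $\mu^n$ has $U$-measure
at most $C$. This gives the upper bound for bounded $n$.

For large $n$, write $Q=\nu+Q'$, where $\nu$ is the restriction of $Q$ to
$[\mu^n,2\mu^n]$. The mass of $Q'$ is at most $1-c$. By Lemma
\ref{lem:llt}(i), $bQ(b)\le C$ for all $b$, so $\nu*U\le C\mu^{-n}$
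pointwise. With $U'=\sum_{k\ge0}Q'^{*k}$ we have $U=U'+U'*\nu*U$. The second
term is at most $C\mu^{-n}$, as $U'$ has mass at most $1/c$. For the first,
\[
aU'(a)=\sum_{k\ge1}k\sum_bbQ'(b)\,Q'^{*(k-1)}(a-b)\le C\sum_{k\ge1}k(1-c)^{k-1}.
\]

For the lower bound, let $J=[a-A\mu^n,a-\mu^n]$. The walk jumps over $J$ with
probability at most $C\sum_{i\ge0}\P(W_n>A-1+i)\le C\,\E[(W-A+2)^+]$. Fix $A$
so that this is at most $1/4$. The family $(W_n)$ is uniformly integrable, so
the weak law of large numbers for $S_k/\mu^n$ is uniform in $n$. Hence, for
large $x$, with probability at least $1/2$ the walk first enters $J$ at a
time $k$ with $|k+1-x|\le\ep x$. By \eqref{eq:DS}, its next step leads to $a$
with probability at least $c\mu^{-n}$.
\end{proof}

\section{Results in the entire case}\label{sec:entire}

In this section $R_c=\infty$ and $(G)$ holds. We write
$\bar p(y)=\sum_{k\ge y}p(k)$.

\subsection{A local form of Condition $(G)$}

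\begin{lem}\label{lem:local}
For every $A\ge1$ there are $n_1$ and $k_1$ such that, for all $n\ge n_1$ and
$k\ge k_1$,
\[
a\,\P(Z_n=a)\ge e^{Ak}p(k)\quad\text{if }a\equiv r_0^n\text{ and }\mu^n\le a\le Ak\mu^n .
\]
\end{lem}

\begin{proof}
Let $\eta$ and $C_0$ be the constants $\eta$ and $C$ of Lemma
\ref{lem:llt}(iii) for $\lambda_1=0$. Set
\[
B=\max\big(4/\eta,\,(C_0+1)A+2\big),\qquad A'=2B+(B+2)\log\phi(1).
\]
Let $m$ be given by $(G)$ for the constant $A'$.

Reveal the degrees of the vertices of generations $0,\dots,m-1$ one at a
time, in breadth-first order, and let $(\cg_t)$ be the resulting filtration.
Call a vertex active if it is known to exist but its degree is not yet
revealed. Then $M_t=\E[W|\cg_t]$ is the sum of $\mu^{-|v|}$ over the active
vertices. It starts from $1$ and equals $W_h$ once generation $h-1$ has been
revealed. Revealing a degree $j$ in generation $h-1$ increases it by at most
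$j\mu^{-h}$. By Jensen's inequality,
\[
\E[e^{W_m}|\cg_t]\le\E[e^W|\cg_t]=\prod_{v\text{ active}}\phi(\mu^{-|v|})\le\phi(1)^{M_t}.
\]

For $x>1$, let $\sigma_x$ be the first time at which $M_t\ge x$, and set
$G(x)=\P(\sigma_x<\infty)$. The function $G$ is non-increasing. A generation
$h$ that is started no later than $\sigma_x$ has $W_h<x$. So at most
$m\mu^mx$ degrees are revealed up to time $\sigma_x$. The probability that
one of them is at least $y$ is at most $m\mu^mx\,\bar p(y)$. Otherwise
$M_{\sigma_x}\le x+y$. Thus, for $x'\ge x$,
\begin{equation}\label{eq:over}
\P(W_m\ge x')\le G(x)\,e^{-x'}\phi(1)^{x+y}+m\mu^mx\,\bar p(y).
\end{equation}

\emph{First step: for large $k$,}
\begin{equation}\label{eq:G}
e^{Bk}p(k)\le G(Bk).
\end{equation}
Let $j$ maximize $e^{Bj}p(j)$ over $j\ge k$. Then
$\bar p(2j)\le2e^{-Bj}p(j)$. We use $(G)$, and \eqref{eq:over} with $x=Bj$,
$y=2j$ and $x'=A'j$. For large $k$ this gives
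$p(j)\le G(Bj)e^{-2Bj}+p(j)/2$. Hence
$e^{Bk}p(k)\le e^{Bj}p(j)\le G(Bj)\le G(Bk)$.

\emph{Second step: there is $x_0$ such that, if $n>m$, $a\equiv r_0^n$ and
$x=a/\mu^n\ge x_0$,}
\begin{equation}\label{eq:G2}
a\,\P(Z_n=a)\ge G(x)e^{-C_0x}/4 .
\end{equation}
Since $B\ge4/\eta$, summing \eqref{eq:G} gives
$\bar p(\eta x/4)\le2e^{-x}G(x)$ for large $x$. So, with probability at least
$G(x)/2$, the time $\sigma_x$ is finite and the degree revealed at that time
is less than $\eta x/4$. Let $h-1$ be the generation of that vertex. Given
$\cg_{\sigma_x}$, the variable $Z_h$ has mean
$\mu^hM_{\sigma_x}\in[x\mu^h,x\mu^h+\eta x/4]$ and variance at most
$C\mu^mx$. By Chebyshev's inequality, $|Z_h-x\mu^h|\le\eta x/2$ with
conditional probability at least $1/2$.

In that case $Z_h\ge x/2$, and $\Delta=x\mu^h-Z_h$ satisfies
$|\Delta|\le\eta Z_h$ and $\Delta^2/Z_h\le x$. Lemma \ref{lem:llt}(iii) gives
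$a\,\P_{Z_h}(Z_{n-h}=a)\ge e^{-C_0x}$ for large $x$. The Markov property at
generation $h$ yields \eqref{eq:G2}.

\emph{Conclusion.} If $x_0\le x\le Ak$, then \eqref{eq:G2} and \eqref{eq:G}
give
\[
a\,\P(Z_n=a)\ge G(Bk)e^{-C_0Ak}/4\ge e^{Ak}p(k).
\]
If $1\le x\le x_0$, we use \eqref{eq:DS} and the fact that $e^{Ak}p(k)\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mass}}

Let $x=a/\mu^n$ and $\ep\in(0,1)$. By Lemma \ref{lem:llt}(i), and Lemma
\ref{lem:local} with the constant $1/\ep$, in the high regime
\[
\P(Z_1\ge\ep x\,|\,Z_n=a)\le\sum_{k\ge\ep x}\frac{C\sqrt k\,p(k)}{a\P(Z_n=a)}
\le C\sum_{k\ge\ep x}\sqrt k\,e^{-k}\to0 .
\]
Choose a uniform vertex in generation $n$ of $\tau_{n,a}$. Let $v_h$ be its
ancestor in generation $h$, and $X_h=Z_n^{v_h}/\mu^{n-h}$. The lemma states
that $X_h\to\infty$ in probability. Given the tree, $\{X_1<A\}$ has
probability at most $AZ_1/(\mu x)$. This settles the case $h=1$. Given
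$Z_n^{v_1}=b$, the subtree of $v_1$ is distributed as $\tau_{n-1,b}$, and the
chosen vertex is uniform in its generation $n-1$. The general case follows by
induction on $h$. \qed

\subsection{Proof of Lemma \ref{lem:add}}

Fix $j_0\ge1$ with $p(j_0)>0$, and set $\nu(s)=2(s+j_0)p(s+j_0)/p(j_0)$. Note
that $\nu(s)=0$ unless $s\equiv0$. Choose an integer $s_0\ge1$ such that
\begin{equation}\label{eq:s0}
\sum_{s\ge s_0}e^{3s}\nu(s)\le1/2,
\end{equation}
and let $K=16(s_0+j_0)$. In this proof $c$ and $C$ depend only on $p$ and
$d$. We take $m$ large, and then $A=\max(2K,32d)\,\mu^m$.

Let $x=b/\mu^n\ge A$. For $1\le h\le n$, set $N_h=Z'_{h+m}$ and
$\pi_h(z)=\P_z(Z_{n-h}=b)$. We have $N_h\equiv0$. The $Z_h+N_h$ individuals
have exchangeable descendants, so for each such $h$, with $0/0=0$,
\begin{equation}\label{eq:Sigma}
\Sigma:=\frac1b\,\E[Z_n;\,Z_n+Z'_{n+m}=b]
=\E\Big[\frac{Z_h}{Z_h+N_h}\,\pi_h(Z_h+N_h)\Big].
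\end{equation}
On $\{Z_n=b\}$, consider the first $h$ with $W_h\ge x/K$. Then $1\le h\le n$,
and one of the following two events occurs:
\[
E_h=\{x/K\le W_h\le x/4\},\qquad F_h=\{W_h>x/4,\ Z_h\ge KZ_{h-1}/4\}.
\]
We shall prove that, for $m$ large enough and all $1\le h\le n$,
\begin{equation}\label{eq:goal}
\P(E_h,\,Z_n=b)+\P(F_h,\,Z_n=b)\le C\exp(-c\mu^{h+m})\,\Sigma .
\end{equation}
Summing over $h$ and taking $m$ large then gives $\P(Z_n=b)\le\Sigma/M$, as
required.

\subsubsection*{First step: the event $E_h$}

We may assume $h<n$. Let $k\in[x\mu^h/K,x\mu^h/4]$ with $\pi_h(k)>0$, and let
$k'\in[\mu^{h+m},2\mu^{h+m}]$ with $k'\equiv0$. Then $k'\le k$, and
$y=x\mu^h/(k+k')$ belongs to $[2,K]$. For $j\ge1$ and $\lambda>0$, convexity
gives
\[
\Lambda_1(\lambda)/\lambda\le\Lambda_j(\lambda)/\lambda\le\Lambda_j'(\lambda)\le\phi'(\lambda).
\]
The left-hand side tends to $\infty$ with $\lambda$, because $p$ is
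unbounded, and $\phi'(0)=1$. So the solution $\lambda$ of
$\Lambda_{n-h}'(\lambda)=y$ lies in a compact subset of $(0,\infty)$ that
depends only on $p$. By Lemma \ref{lem:llt}(i) and (iii), for large $m$,
\[
\frac{\pi_h(k+k')}{\pi_h(k)}
=\phi_{n-h}(\lambda)^{k'}\,\frac{g_{k+k'}^{n-h,\lambda}(b)}{g_k^{n-h,\lambda}(b)}
\ge c\,e^{\lambda k'}\ge c\exp(c\mu^{h+m}).
\]
For large $m$ we also have $\P(\mu^{h+m}\le N_h\le2\mu^{h+m})\ge c$, as $w$
is positive. Since $k/(k+k')\ge1/2$, \eqref{eq:Sigma} gives the bound
\eqref{eq:goal} for $E_h$.

\subsubsection*{Second step: the event $F_h$}

Here generation $h-1$ has a large average degree. We replace large degrees by
$j_0$, and let $Z'$ supply the missing individuals. Set
$\hat p_k(z)=zp^{*k}(z)$ and $D=4d\mu^{h+m}$. Conditioning on $Z_{h-1}$ in
\eqref{eq:Sigma} gives
\[
\Sigma=\sum_{k,z\ge1}\P(Z_{h-1}=k)\,\frac{\pi_h(z)}z\,\E[\hat p_k(z-N_h)].
\]
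The probability $\P(F_h,Z_n=b)$ is given by the same sum, with $\hat p_k(z)$
in place of the expectation, restricted to $z>x\mu^h/4$ and $z\ge Kk/4$.
Since $x\mu^h/4\ge2D$, it is enough to prove that
\begin{equation}\label{eq:hat}
\hat p_k(z)\le Ce^{-D}\,\E[\hat p_k(z-N_h)]\quad\text{if }z\ge\max(2D,Kk/4).
\end{equation}

By symmetry, $\hat p_k(z')=k\sum_iip(i)\,p^{*(k-1)}(z'-i)$. If $z'\ge z/2$,
then $z'\ge2k(s_0+j_0)$, so the terms with $i<s_0+j_0$ contribute at most
$\hat p_k(z')/2$. The same identity gives
$\hat p_k(z'-s)\ge kp(j_0)\,p^{*(k-1)}(z'-s-j_0)$. Therefore
\begin{equation}\label{eq:rec}
\hat p_k(z')\le\sum_{s\ge s_0}\nu(s)\,\hat p_k(z'-s)\quad\text{for }z'\ge z/2 .
\end{equation}
Let $t$ maximize $e^{-3t}\hat p_k(z-t)$ among the multiples of $L_0$ in
$[0,D)$, and apply \eqref{eq:rec} with $z'=z-t$. If $s\equiv 0$ and $t+s<D$,
then $\hat p_k(z-t-s)\le e^{3s}\hat p_k(z-t)$. By \eqref{eq:s0}, these terms
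contribute at most $\hat p_k(z-t)/2$. Writing $i=t+s$, we get
\begin{equation}\label{eq:max}
\hat p_k(z)\le e^{-3t}\hat p_k(z-t)
\le2\sum_{s\ge s_0,\ i\ge D}e^{-3i}\,e^{3s}\nu(s)\,\hat p_k(z-i).
\end{equation}

We claim that $e^{3s}\nu(s)\le C\,i\,\P(N_h=i)$ for every term of this sum. We
may assume $s\equiv0$, so that $i\equiv0$. By Markov's inequality, with
probability at least $1/2$ the last $d-1$ ancestors of $Z'$ have at most
$D/2$ descendants in generation $h+m$. Hence
\[
i\,\P(N_h=i)\ge\tfrac12\min\big\{a\P(Z_{h+m}=a);\ a\equiv r_0^{h+m},\ i/2\le a\le i\big\}.
\]
All these $a$ are at least $\mu^{h+m}$. If $i\le2D$, the minimum is at least
$c$ by \eqref{eq:DS}, while $e^{3s}\nu(s)\le1/2$. If $i>2D$, then $s>i/2>D$.
For large $m$, Lemma \ref{lem:local} then applies with the constant $4$ and
the integer $s+j_0$. It bounds the minimum from below by
$e^{4(s+j_0)}p(s+j_0)\ge c\,e^{3s}\nu(s)$. The claim follows.

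Inserting the claim in \eqref{eq:max}, and using $ie^{-3i}\le e^{-D}$ for
$i\ge D$, we obtain \eqref{eq:hat}. \qed

\section{Results in the heavy-tailed case}\label{sec:heavy}

In this section $(R_\beta)$ holds, so that $L_0=1$. The truncation of large
degrees and the use of a slowly rising barrier follow the method of
\cite{wdk} for tails. Lemmas \ref{lem:llt}(i) and \ref{lem:renewal} allow us
to apply it to local probabilities.

\subsection{Preliminaries}

Fix $\beta'\in(2,\beta)$. For large $x$ we have $V(2x)-V(x)\ge\beta'\log2$.
As $V$ is monotone, it follows that for large $x$
\begin{equation}\label{eq:potter}
V(tx)-V(x)\ge\beta'\log(t/2)\quad\text{for all }t\ge1 .
\end{equation}
In particular $p(k)=O(k^{-\beta'})$. So there are $\kappa,\vartheta\in(0,1)$
with $\sum_kk^{1+\kappa}p(k)^{1-\vartheta}<\infty$. If $\beta=\infty$, any
$\vartheta\in(0,1)$ will do.

Let $b$ be large and $0\le t\le\vartheta V(b)/b$. Since $V(x)/x$ decreases,
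we have $e^{tk}p(k)\le Cp(k)^{1-\vartheta}$ for all $k\le b$. Using
$e^y\le1+y+y^{1+\kappa}e^y$ for $y\ge0$, we get
\begin{equation}\label{eq:trunc}
\E[e^{tZ_1};\,Z_1\le b]\le\exp\big(t\mu(1+Ct^\kappa)\big).
\end{equation}

\subsection{Proof of Lemma \ref{lem:early}}

Choose $\gamma\in(\sqrt\mu,\mu)$ with $\gamma^{\beta'}>\mu^2$, and
$\gamma_0\in(\mu,\gamma^2)$. Set $v=V(\gamma_0x)$, so that $v\to\infty$ and
$v=o(x)$. We have $\P(Z_n=a)=\sum_kp(k)\P_k(Z_{n-1}=a)$. Keeping the terms
with $k$ close to $\mu x$, we get from Lemma \ref{lem:renewal}
\begin{equation}\label{eq:low}
\P(Z_n=a)\ge c\,\mu^{-n}e^{-v}.
\end{equation}
This proves the first assertion. Now fix $m\ge1$ and $\ep\in(0,1/3)$ such
that
\[
\Gamma:=(1-3\ep)\,\vartheta\,(\mu/\gamma)^{m+1}>1 .
\]
If $\beta=\infty$, we can take $m=1$, with $\vartheta$ close to $1$ and $\ep$
small. If $\beta<\infty$, we can take $\ep=1/4$ and any large $m$. So (i) and
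(ii) both follow from the bound
\begin{equation}\label{eq:early}
\limsup\P(W_m\le\ep x\,|\,Z_n=a)\le C\sum_{h>m}\mu^{2h}(\gamma_0/\gamma^h)^\beta,
\end{equation}
where $C$ does not depend on $m$, and the sum is $0$ if $\beta=\infty$.

\subsubsection*{First step: there is a large vertex}

For $m<h\le n$, call a vertex of generation $h-1$ \emph{large} if its degree
exceeds $x\gamma^h$. Let $B$ be the event that there is a large vertex. Given
a vertex of generation $h-1$ and the degrees of all the others, we sum over
its degree with the upper bound of Lemma \ref{lem:renewal}. This gives
\[
\P(B,\,Z_n=a)\le\sum_{m<h\le n}\mu^{h-1}\sup_{k>x\gamma^h}p(k)\;C\mu^{h-n}
\le C\mu^{-n}\sum_{h>m}\mu^{2h}e^{-V(x\gamma^h)}.
\]
Divide by \eqref{eq:low}. By \eqref{eq:potter} and dominated convergence,
$\limsup\P(B\,|\,Z_n=a)$ is at most the right-hand side of \eqref{eq:early}.

\subsubsection*{Second step: there is no large vertex}

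Let $\omega=\max(\gamma^{-\kappa},\gamma/\mu)<1$. For $m<h\le n$, set
\[
x_h=x(1-\ep\omega^h),\qquad s_h=\vartheta(\mu/\gamma)^h\,v/x,\qquad
Y_h=e^{s_h(W_h-x_h)}\ind_{A_h}.
\]
Here $A_h$ is the event that $W_m\le\ep x$, that $W_i<x_i$ for $m<i<h$, and
that generations $m,\dots,h-1$ contain no large vertex. Since
$\gamma^h>\gamma_0$, we can apply \eqref{eq:trunc} with $b=x\gamma^h$ and
$t=s_h\mu^{-h}=\vartheta v/b$. Note that $t^\kappa\le(v/x)^\kappa\omega^h$ and
$v/x\to0$. For large $x$ we first get
\[
\E[Y_{m+1}]\le\exp\big(s_{m+1}(2\ep x-(1-\ep)x)\big)=e^{-\Gamma v}.
\]
Let $h\ge m+2$. The conditional expectation of $Y_h$ given $r_{h-1}(\tau)$
vanishes outside $A_{h-1}\cap\{W_{h-1}<x_{h-1}\}$. On this event, its
logarithm is at most
\[
s_h(W_{h-1}-x_{h-1})-s_h(x_h-x_{h-1})+Cs_hx(v/x)^\kappa\omega^h
\le s_{h-1}(W_{h-1}-x_{h-1})-c\,s_hx\omega^h .
\]
As $s_hx\omega^h\ge\vartheta v\to\infty$, we get
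$\E[Y_h]\le\mu^{-2}\E[Y_{h-1}]$ for large $x$, uniformly in $h$.

On $\{W_m\le\ep x,\,Z_n=a\}\setminus B$, the event $A_h\cap\{W_h\ge x_h\}$
occurs for some $h\in(m,n]$. On the latter event $Z_h\le\mu^hxY_h$, because
$s_hx\ge1$. By Lemma \ref{lem:llt}(i), we have $a\P_z(Z_{n-h}=a)\le Cz$, and
this is also true for $h=n$. Hence, for some constant $C_m$,
\[
\P(W_m\le\ep x,\,Z_n=a,\,B^c)\le\frac{Cx}a\sum_{m<h\le n}\mu^h\,\E[Y_h]
\le C_m\,\mu^{-n}e^{-\Gamma v}.
\]
Since $\Gamma>1$, this is $o(\P(Z_n=a))$ by \eqref{eq:low}. This proves
\eqref{eq:early}. \qed

\subsection{Proof of Lemma \ref{lem:fixed}}

The competition below, between one large summand and many typical ones, is
known for Gibbs partitions, see Stufler \cite{s}. We give a direct argument.
We prove the lemma by induction on $m$, together with
\begin{equation}\label{eq:Zm}
\P(Z_m=z)\sim\mu^{(m-1)(\beta-1)}(1+q+\dots+q^{m-1})\,p(z)\quad\text{as }z\to\infty .
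\end{equation}
Both are clear for $m=1$. Assume them for $m$, and let $Q$ be the law of
$Z_m$, so that $\P(Z_{m+1}=z)=\sum_kp(k)Q^{*k}(z)$. Let $\ep\in(0,1/2)$ and
$\ell=z/\mu^m$. We split the sum into three ranges.

\emph{Range $k\le(1-\ep)\ell$.} By \eqref{eq:Zm}, the bound \eqref{eq:trunc}
also holds for $Z_m$, with $\mu^m$ in place of $\mu$. Take
$\delta=\ep\vartheta/4$, $b=\delta z$ and $t=\vartheta V(b)/b$. According to
whether some summand exceeds $b$ or not, for large $z$,
\begin{equation}\label{eq:dom}
Q^{*k}(z)\le k\sup_{j>\delta z}Q(j)+e^{-t\ep z/2}\le C_\ep\,kQ(z),
\end{equation}
since $t\ep z/2=2V(\delta z)$. For fixed $k$, regular variation gives
$Q^{*k}(z)\sim kQ(z)$, as one sees by isolating the largest summand. Also
$Q(z-j)\sim Q(z)$ for fixed $j$. Hence, given $Z_1=k$ and $Z_{m+1}=z$, one
uniformly chosen subtree has $z-O(1)$ vertices in its generation $m$, and the
others converge in total variation to independent GW trees. By
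\eqref{eq:dom} and dominated convergence, this range contributes
$(\mu+o(1))Q(z)$. Within it, the law of $Z_1$ converges to $kp(k)/\mu$.

\emph{Range $k\ge(1+\ep)\ell$.} The Chernoff bound for non-negative summands
gives $Q^{*k}(z)\le e^{-ck}$. This range is negligible.

\emph{Range $|k-\ell|<\ep\ell$.} The renewal theorem gives
$\sum_kQ^{*k}(z)\to\mu^{-m}$. The first two ranges contribute
$O(z^2Q(z))+o(1)=o(1)$ to this last sum. So the present range contributes
\[
(1+O(\ep)+o(1))\,\mu^{-m}p(\lfloor\ell\rfloor)=(1+O(\ep)+o(1))\,\mu^{m(\beta-1)}p(z)
\]
to $\P(Z_{m+1}=z)$. Here $k$ is of order $z$, and the conditioning event has
polynomially small probability. By Hoeffding's inequality and
exchangeability, as in the proof of Lemma \ref{lem:root}, the tree
conditioned on this range converges to $\cs^{(0)}$.

Letting $\ep\to0$, we obtain \eqref{eq:Zm} for $m+1$. Moreover, the limit of
$\tau_{m+1,z}$ is $\cs^{(0)}$ with probability $1/(1+q+\dots+q^m)$. Otherwise
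its root has a size-biased degree, a uniform child carries the limit of
$\tau_{m,z}$, and the other children carry independent GW trees. This is the
decomposition at the root of $\cc^{(q)}$ conditioned to have its vertex of
infinite degree in a generation less than $m+1$. \qed

\end{document}
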